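\documentclass[10pt, onecolumn]{IEEEtran}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Centralized Repair of Multiple Node Failures in Zigzag Codes
from the MDS Property Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rawat, Koyluoglu and Vishwanath proved that a zigzag code can regenerate up to
three systematic nodes at a central location with the least possible download.
Wang, Tamo and Bruck proved this for any correctable number of systematic nodes.
This paper gives a short proof of the general statement. The stored symbols are
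sorted into levels, and each level of the lost data is recovered by one call to
the ordinary erasure decoder of the code. The proof uses only the MDS property,
so it covers every MDS choice of coefficients over every field. The same idea
yields a short proof of the characterization of the minimum storage multi-node
repair (MSMR) point, with exact repair.
\end{abstract}

\section{Introduction}

A storage system that spreads a file over $n$ nodes has to replace the nodes it
loses. A maximum distance separable (MDS) code protects the file with the least
storage, but the obvious way to repair such a code is to download the whole
file. Dimakis et al.~\cite{dimakis} showed that a single node can be replaced at
a much lower cost if more nodes are contacted and each sends only part of its
content. The zigzag codes of Tamo, Wang and Bruck~\cite{TWB} attain the lowest
cost for every systematic node.

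When $t$ nodes fail together, one may rebuild all of them at one location. This
is the centralized multi-node repair (CMR) model studied by Rawat, Koyluoglu and
Vishwanath~\cite{RKV}. Their first theorem, whose proof fills the long appendix
of that paper, states that zigzag codes repair any $t\le 3$ systematic nodes with
optimal bandwidth. It is the main result that we reprove here. We also reprove
their second theorem, which determines the optimal bandwidth for MDS codes in
general. Their results on minimum bandwidth codes and on secret sharing are
separate statements, which we do not revisit.

\subsection{Related work}

The proof in~\cite{RKV} treats $t=2$ and $t=3$ separately. It downloads symbols
in two stages and constructs a perfect matching between the lost symbols and the
downloaded equations. It then chooses coefficients from a large field to make
these equations independent.

The closest work is that of Wang, Tamo and Bruck~\cite{WTB}, who handle all
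$t\le n-k$; the result already appears in the arXiv version of~\cite{TWB}. As
outlined in~\cite[Sec.~III-B]{WTB}, their proof passes through four lemmas that
give conditions for optimal rebuilding. Later accounts~\cite{YB,LGWZ} record that
it relies on an existence argument over a large field. The download pattern that
we use, a union of $t$ parallel hyperplanes of rows, is due to these authors.
Our contribution is the observation that the resulting equations are solved by
the MDS decoder, so that no separate proof of their independence is needed. We
are not aware of an earlier statement of this fact.

The lower bound on the bandwidth is due to Cadambe et al.~\cite{CJMRS}.
In~\cite{RKV} it is attained for general parameters under functional repair, by
an appeal to cooperative regenerating codes~\cite{SH}. Ye and Barg~\cite{YB}
attain it under exact repair by rebuilding the failed nodes one after another.
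Li et al.~\cite{LGWZ} rebuild them simultaneously when $t$ divides $d-k$, where
$d$ is the number of helpers. Zhang~\cite{Zhang} reduces the node size for
general parameters.

\subsection{Contributions}

\begin{itemize}
\item We prove that every MDS zigzag code repairs any $t\le n-k$ systematic nodes
optimally (Theorem~\ref{thm:zigzag}). One argument covers all $t$ for which some
systematic node survives, and it uses no matching, determinant or condition on
the field. If none survives, the optimal cost is the size of the file, and it
only remains to share that cost equally among the helpers.
\item We use the same idea to characterize the MSMR point with exact repair
(Theorem~\ref{thm:msmr}). The statement is known from~\cite{RKV,YB}, and we claim
no better parameters. The proof needs neither network coding nor an induction on
the failed nodes.
\end{itemize}

\section{Centralized multi-node repair model}

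A file of $\Mc=k\alpha$ symbols from a finite field $\F$ is stored on $n$ nodes,
each holding $\alpha$ symbols. The code is \emph{MDS} if any $k$ nodes determine
the file. When a set $E$ of $t$ nodes fails, a repair center contacts a set $D$
of $d$ surviving nodes, called helpers, and downloads $\beta$ symbols from each.
The \emph{repair bandwidth} is $\gamma=d\beta$. The repair is \emph{exact} if the
center recovers the lost contents. It is \emph{functional} if the center produces
$t$ new nodes with which the system is again MDS.

Throughout, as in the derivation of the bound in~\cite{RKV}, we assume that
\begin{equation}\label{eq:range}
1\le t\le k\le d\le n-t,
\end{equation}
and we put $r=n-k$ and $s=d-k+t$. Thus $t\le s\le r$. The condition $t\le r$ is
necessary for repair, since otherwise fewer than $k$ nodes survive. We write
$\Z_m$ for the integers modulo $m$, identified with $\{0,\dots,m-1\}$, and
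$\one_E$ for the indicator of $E$.

\section{MSMR codes}

We first recall the lower bound with its standard proof, and then turn to codes
that meet it.

\subsection{Repair bandwidth bound}

\begin{proposition}[\cite{CJMRS,RKV}]\label{prop:bound}
Exact or functional repair of an MDS code requires a total download of
\begin{equation}\label{eq:bound}
\gamma\ \ge\ \frac{dt\alpha}{s}=\frac{\Mc dt}{k(d-k+t)},
\end{equation}
even if the helpers may send different amounts.
\end{proposition}

\begin{proof}
Let $K$ consist of the $k-t$ helpers that send the most. The nodes in $K$ and the
$t$ new nodes determine the file. Hence the file is a function of the
$(k-t)\alpha$ symbols stored in $K$ and of the messages of the other $s$ helpers.
These $s$ helpers must therefore send at least $t\alpha$ symbols in total. By the
choice of $K$, the average over all $d$ helpers is at least $t\alpha/s$.
\end{proof}

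\subsection{Repair of systematic nodes in a zigzag code}

Let $r,k\ge2$. The rows of a zigzag code~\cite{TWB} are indexed by
$u\in\Z_r^{k-1}$, so that $\alpha=r^{k-1}$. Let $\ev_1,\dots,\ev_{k-1}$ be the
unit vectors, and let $\ev_0=0$. For $0\le j<k$, systematic node $j$ stores the
file symbols $x_j(u)$. For $l\in\Z_r$, parity node $l$ stores
\begin{equation}\label{eq:zigzag}
p_l(u)=\sum_{j=0}^{k-1}c_{l,j}(u)\,x_j(u-l\ev_j).
\end{equation}
It is part of the definition that the coefficients $c_{l,j}(u)\in\F$ make the
code MDS. The Appendix recalls why such coefficients exist.

\begin{theorem}\label{thm:zigzag}
In any $(k+r,k)$ zigzag code, any set $E$ of $t\le r$ systematic nodes can be
repaired exactly by reading $t\alpha/r$ symbols from each of the $d=n-t$ other
nodes. The repair bandwidth meets~\eqref{eq:bound} with equality.
\end{theorem}

\begin{proof}
Here $s=r$, so the second assertion follows from the first. Suppose that $t<k$.

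\emph{Levels.} Put $\epsilon=\one_E(0)$, and let $\sigma:\Z_r^{k-1}\to\Z_r$ be
the linear map with
\[
\sigma(\ev_j)=\one_E(j)-\epsilon\qquad(0\le j<k).
\]
(The condition for $j=0$ holds automatically.) Since $0<t<k$, some
$\sigma(\ev_j)$ equals $\pm1$, so $\sigma$ takes each value $\alpha/r$ times.
Give $x_j(u)$ the \emph{level} $\sigma(u)$, and give $p_l(u)$ the level
$\sigma(u)+l\epsilon$. In parity node $l$, the symbol $x_j(u)$ occurs only in
$p_l(u+l\ev_j)$, whose level is $\sigma(u)+l\,\one_E(j)$. In other words:
\begin{quote}
\emph{A level-$b$ symbol of parity node $l$ involves only level-$b$ symbols of
the surviving systematic nodes and level-$(b-l)$ symbols of the failed nodes.}
\end{quote}

\emph{Download.} Fix any $T\subseteq\Z_r$ with $|T|=t$. From each surviving node,
read the $t\alpha/r$ symbols whose level lies in $T$. Every surviving systematic
symbol that occurs in a downloaded parity symbol has itself been downloaded, so
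we can subtract its contribution.

\emph{Decoding.} Fix $a\in\Z_r$. Let $x^{(a)}$ be the file that agrees with $x$
on the level-$a$ symbols of the failed nodes and is zero elsewhere. Consider its
codeword. Parity node $l$ of this codeword is zero outside level $a+l$. If
$a+l\in T$, then on level $a+l$ it consists of the differences just computed. We
therefore know this parity node in full for $t$ values of $l$. We also know the
$k-t$ systematic nodes outside $E$, which are zero. These $k$ nodes determine
$x^{(a)}$, because the code is MDS. Doing this for every $a$ recovers the failed
nodes, and proves the theorem for $t<k$.

\emph{The boundary case $t=k$.} Now the right side of~\eqref{eq:bound} is
$k\alpha$, which is attained by reading any $k$ parity nodes. To read the same
number $\beta=k\alpha/r$ of symbols from all $r$ of them, we use Rado's
theorem~\cite{Rado}: if $A_1,\dots,A_N$ are finite sets of vectors and, for every
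$m$, the union of any $m$ of them has rank at least $m$, then there are linearly
independent vectors $v_1\in A_1,\dots,v_N\in A_N$. View each parity node as a set
of $\alpha$ linear forms in the file, and list each of these sets $\beta$ times.
A subfamily drawn from exactly $h$ nodes has at most $h\beta$ members, and by the
MDS property its union has rank $\min\{h,k\}\alpha$. This is at least $h\beta$,
since $k\le r$ and $h\le r$. We obtain $r\beta=k\alpha$ independent symbols,
$\beta$ from each node, and they determine the file.
\end{proof}

\begin{example}[Two failures in the $(6,3)$ code]
Let $r=k=3$ and $E=\{0,1\}$, so that $\sigma(u_1,u_2)=-u_2$. Take $T=\{0,2\}$,
which gives the download pattern in the example of~\cite[Sec.~III-B]{WTB}. We
read the rows with $u_2\in\{0,1\}$ from systematic node $2$, and the rows with
$u_2\in\{l,l+1\}$ from parity node $l$. The six lost symbols with $u_2=0$ are
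decoded from parity nodes $0$ and $2$. Those with $u_2=1$ are decoded from parity
nodes $0$ and $1$, and those with $u_2=2$ from parity nodes $1$ and $2$. The
corresponding example in~\cite{RKV} requires a perfect matching for an
$18\times18$ system.
\end{example}

\begin{remark}
Theorem~1 of~\cite{RKV} is the case $t\le3$ of Theorem~\ref{thm:zigzag}. (For
$k=1$ we have $\alpha=t=1$, and reading one parity symbol
meets~\eqref{eq:bound}.) The coefficients never have to be modified for repair,
and $r$ need not be prime. In particular, the theorem applies as it stands to the
explicit codes of~\cite{TWB} over $\F_3$ for $r=2$ and over $\F_4$ for $r=3$.
\end{remark}

\subsection{MSMR point}

To repair arbitrary nodes from arbitrary helpers, we let Fourier coefficients
play the role of levels. The code below is the diagonal construction of Ye and
Barg~\cite{YB} with a special choice of points. Removing nodes from the parity
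checks by a polynomial that vanishes at their points is a standard step, also
used in~\cite{YB}. The grouping of rows into lines is taken from Li et
al.~\cite{LGWZ}, whose helpers send the sum of their symbols on each line. Our
helpers send $t$ Fourier coefficients, which removes the divisibility condition.

\begin{theorem}\label{thm:msmr}
For all parameters satisfying~\eqref{eq:range}, the MSMR point is
\[
\alpha=\frac{\Mc}{k},\qquad \gamma=\frac{\Mc dt}{k(d-k+t)}.
\]
More precisely, no MDS code has smaller repair bandwidth, and over every
sufficiently large field with $|\F|\equiv1\pmod s$ there is an MDS code with
$\alpha=s^n$ that attains this bandwidth for exact repair of any $t$ nodes from
any $d$ other nodes.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:bound}.

\emph{The code.} Let $\omega\in\F$ have order $s$. For $1\le j\le n$ and
$u\in\Z_s^n$, put $\mu_j(u)=\lambda_j\omega^{u_j}$. Choose
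$\lambda_1,\dots,\lambda_n\in\F$ so that, for every $u$,
\begin{itemize}
\item[(i)] the points $\mu_1(u),\dots,\mu_n(u)$ are distinct, and
\item[(ii)] $\det\big(\mu_j(u)^l\big)_{l\in L,\,j\in E}\ne0$ for all $t$-subsets
$L\subseteq\{0,\dots,s-1\}$ and $E\subseteq\{1,\dots,n\}$.
\end{itemize}
Each condition asks that a nonzero polynomial in the $\lambda_j$ should not
vanish; in (ii), distinct terms of the determinant give distinct monomials. The
degree of the product of these polynomials is bounded independently of $\F$, so
the choice is possible when $\F$ is large. Node $j$ stores symbols $y_j(u)$,
$u\in\Z_s^n$, subject to
\begin{equation}\label{eq:checks}
\sum_{j=1}^n f(\mu_j(u))\,y_j(u)=0
\qquad\text{for all $u$ and all $f\in\F[X]$ with $\deg f<r$.}
\end{equation}
By (i), each row belongs to a generalized Reed--Solomon code of dimension $k$.
Hence the code is MDS.

\emph{Levels.} Fix $E$ and $D$, and partition the rows into lines
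$\{u+z\one_E:z\in\Z_s\}$. We repair each line separately. Fix one line, and write
$\mu_j=\mu_j(u)$. In row $u+z\one_E$, node $j$ has the point $\omega^z\mu_j$ if
$j\in E$, and the point $\mu_j$ otherwise. The polynomial
$g(X)=\prod_{i\notin E\cup D}(X-\mu_i)$ has degree $n-t-d=r-s$. For
$j\in E\cup D$ and $z,b\in\Z_s$, put
\[
w_j(z)=g\big(\mu_j(u+z\one_E)\big)\,y_j(u+z\one_E),\qquad
\widehat w_j(b)=\sum_{z\in\Z_s}\omega^{bz}w_j(z).
\]
The factor in front of $y_j$ is nonzero by (i), and the Fourier transform is
invertible. It therefore suffices to find $\widehat w_j$ for $j\in E$. For
$0\le l<s$, apply~\eqref{eq:checks} to row $u+z\one_E$ with $f=X^lg$, multiply by
$\omega^{bz}$, and sum over $z$. This gives
\begin{equation}\label{eq:shift}
\sum_{j\in E}\mu_j^l\,\widehat w_j(b+l)=-\sum_{j\in D}\mu_j^l\,\widehat w_j(b).
\end{equation}

\emph{Download and decoding.} Fix $T\subseteq\Z_s$ with $|T|=t$. Each helper $j$
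sends $\widehat w_j(b)$ for $b\in T$. This is $t$ symbols for each line of $s$
rows, so $\beta=t\alpha/s$. Given $a\in\Z_s$, there are $t$ values of $l$ with
$a-l\in T$. For these values, \eqref{eq:shift} with $b=a-l$ gives $t$ equations
with known right sides in the $t$ unknowns $\widehat w_j(a)$, $j\in E$. By (ii)
they have a unique solution.
\end{proof}

\appendices

\section{Zigzag codes: existence of MDS coefficients}

For completeness we include the standard argument
(cf.~\cite{TWB,WTB,CHJL}). Take $c_{l,j}(u)=c_{l,j}$ independent of $u$. The
map~\eqref{eq:zigzag} is then an $r\times k$ block matrix whose $(l,j)$ block is
$c_{l,j}$ times a permutation matrix. The code is MDS exactly when every square
block submatrix is invertible.

The determinant of such a submatrix is a polynomial in the $c_{l,j}$. It is not
the zero polynomial, because setting $c_{l,j}=1$ on the diagonal blocks and
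$c_{l,j}=0$ on the others gives a permutation matrix. The product of these
finitely many determinants is thus a nonzero polynomial, and it takes a nonzero
value over any field whose size exceeds its degree. The $1\times1$ block
submatrices ensure that the resulting coefficients are all nonzero.

\end{document}
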